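\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}
\def\AA{\mathcal A}\def\BB{\mathcal B}\def\EE{\mathcal E}\def\FF{\mathcal F}
\def\HH{\mathcal H}\def\OO{\mathcal O}\def\PP{\mathcal P}
\def\MMM{\mathfrak M}\def\rr{\mathfrak r}
\def\Db{\mathrm{D}^{\mathrm b}}\def\num{\mathrm{num}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
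\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Uniform positivity of the Bayer--Macr\`i divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer and Macr\`i attached a nef divisor class $\ell_\sigma$ to each moduli space $M_\sigma(v)$ of Bridgeland-semistable objects on a smooth projective variety. This class is now known to be ample when $\sigma$ has a mass--Hom bound. We prove that its positivity is uniform in $v$. If, in addition, the central charge $Z$ is rational, then the Seshadri constants of $|Z(v)|^2\ell_\sigma$, at all points of all the spaces $M_\sigma(v)$, have a positive lower bound depending only on $\sigma$. The variety may have any dimension, the class need not be primitive, and $\sigma$ may lie on walls. On every K3 surface, the exponent $2$ is optimal.

The main tool is a Clifford-type inequality for morphisms between semistable objects, which holds with the same constant in every sector of the Farey subdivision of the plane.
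\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stability condition determines infinitely many moduli spaces, one for each numerical class, and each carries the divisor class constructed in \cite{BM}. This paper gives a lower bound for the local positivity of all these divisors at once. The bound has the best possible order in the size of the class.

\subsection*{The Bayer--Macr\`i divisor}
Let $X$ be a smooth projective variety over $\C$, and let $\sigma=(Z,\PP)$ be a full numerical stability condition on $\Db(X)$. For a family $\EE$ of $\sigma$-semistable objects of class $v$ over a projective curve $C$, with Fourier--Mukai functor $\Phi_\EE$, put
\begin{equation}\label{eq:ell}
\ell_\sigma.C=\Im\left(-\frac{Z(\Phi_\EE(\OO_C))}{Z(v)}\right).
\end{equation}
The Positivity Lemma \cite[Theorem 1.1]{BM} says that this number is non-negative, and that it vanishes exactly when the general members of the family are $S$-equivalent. On a K3 surface, and for generic $\sigma$, Bayer and Macr\`i went on to show that $\ell_\sigma$ is ample on the moduli space $M_\sigma(v)$ \cite[Theorem 1.3]{BM}.

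Ampleness has recently been established in all dimensions. Mizuno and Yoshida \cite{MY} proved it on the distinguished component of $\Stab(X)$ constructed in \cite{LLL,Che}. Nuer, Tajakka and Tirabassi \cite{NTT} proved it whenever $\sigma$ has a \emph{mass--Hom bound} (Definition \ref{def:mH}). This hypothesis holds on the distinguished component, and on Bridgeland's component $\Stab^\dagger(X)$ for a K3 surface.

\subsection*{A uniform Positivity Lemma}
The Seshadri constant of a nef class $\ell$ at a closed point $x$ is
\[
\varepsilon(\ell;x)=\inf_{\Gamma\ni x}\frac{\ell.\Gamma}{\mult_x\Gamma},
\]
where $\Gamma$ runs over the integral curves through $x$. By Seshadri's criterion, the results above amount to a positive lower bound for $\varepsilon(\ell_\sigma;x)$ for each fixed $v$. Our main theorem controls all $v$ simultaneously. We call $\sigma$ \emph{rational} if $Z$ takes values in $\Q(i)$; the term used in \cite{BM} is ``algebraic''. Rational stability conditions are dense in $\Stab(X)$.

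\begin{Thm}\label{thm:main}
Let $\sigma$ be a rational stability condition with a mass--Hom bound. There is a constant $c_\sigma>0$ such that
\[
\varepsilon(\ell_\sigma;x)\ \ge\ \frac{c_\sigma}{|Z(v)|^2}
\]
for every non-zero class $v$ and every closed point $x\in M_\sigma(v)$.
\end{Thm}

For a family over a smooth projective curve $C$, the Positivity Lemma thus takes the following form. Either all members are $S$-equivalent, or each $S$-equivalence class occurs at most $c_\sigma^{-1}|Z(v)|^2\,\ell_\sigma.C$ times, counted with multiplicity.

The constant can be made explicit. A mass--Hom bound provides a number $K$ with
\begin{equation}\label{eq:K}
\hom(A,B)\le K\,m(A)\,m(B)\qquad\text{for all }A,B\in\Db(X),
\end{equation}
where $m$ is the mass; see Lemma \ref{lem:K}. Multiplying $Z$ by a positive integer changes neither $M_\sigma(v)$ nor $\ell_\sigma$. So Theorem \ref{thm:main} follows from the next statement.

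\begin{Thm}\label{thm:explicit}
Assume that $Z$ takes values in $\Z[i]$ and that \eqref{eq:K} holds. Put $\kappa=\max\{1,\sqrt2K\}$, and let $x\in M_\sigma(v)$ be a closed point.
\begin{enumerate}
\item If $x$ is represented by a stable object, then $|Z(v)|^2\,\varepsilon(\ell_\sigma;x)\ge\dfrac1{\kappa+1}$.
\item In general, $|Z(v)|^2\,\varepsilon(\ell_\sigma;x)\ge\dfrac1{(a_0+1)(\kappa+2)}$, where $a_0$ is an absolute constant.
\end{enumerate}
\end{Thm}

The number $a_0$ comes from the linear bound for the length of matrix algebras in the recent preprint \cite{Len}, recalled in Theorem \ref{thm:length}. That result is used only for part (b); see also Remark \ref{rem:Shitov}.

\subsection*{Chambers}
When $\sigma$ approaches a wall that contracts a curve, the Seshadri constants along that curve tend to zero. For central charges that need not be rational, we obtain a bound in terms of the distance to the walls. Balls in $\Stab(X)$ are taken in the local chart given by the central charge, with respect to a fixed norm.

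\begin{Cor}\label{cor:chamber}
Let $\sigma$ be any stability condition with a mass--Hom bound. There are $c,\rho_0>0$, depending only on $\sigma$, with the following property. If $0<\rho\le\rho_0$ and the ball of radius $\rho$ around $\sigma$ lies in a chamber for $v$, then $\varepsilon(\ell_\sigma;x)\ge c\rho^2/|Z(v)|^2$ for all $x\in M_\sigma(v)$.
\end{Cor}

\subsection*{K3 surfaces}
In the main setting of \cite{BM}, the exponent in Theorem \ref{thm:main} cannot be lowered for any rational stability condition.

\begin{Thm}\label{thm:sharp}
Let $X$ be a projective K3 surface, let $\sigma\in\Stab^\dagger(X)$ be rational, and let $\delta$ be the covolume of the lattice $Z(K_\num(X))\subset\C$. There are classes $v$ with $|Z(v)|$ arbitrarily large, and stable points $x\in M_\sigma(v)$, such that $\varepsilon(\ell_\sigma;x)\le\delta/|Z(v)|^2$.
\end{Thm}

\subsection*{A Clifford-type inequality}
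A curve of high multiplicity at a stable object $E$ produces an object $G$ with many morphisms to $E$. Estimating $\hom(G,E)$ by \eqref{eq:K} gives a Seshadri bound of order $|Z(v)|^{-4}$ only. To gain two powers, we use that the phases of $G$ and $E$ are very close. Write $\det(z,w)=\Im(\bar zw)$, and abbreviate $Z(A)$ to $A$ inside a determinant.

\begin{Thm}\label{thm:Clifford}
Keep the assumptions of Theorem \ref{thm:explicit}. Let $u_1,u_2\in\Z[i]$ lie in the same closed quadrant, with $\det(u_1,u_2)=1$ and with phases $\phi_1<\phi_2\le\phi_1+\frac12$. Then
\[
\hom(A,B)\le\kappa\,\det(A,u_2)\,\det(u_1,B)\qquad\text{for all }A,B\in\PP(\phi_1,\phi_2).
\]
\end{Thm}

The two determinants are coordinates of $Z(A)$ and $Z(B)$ in the basis $(u_1,u_2)$. So \eqref{eq:K} persists when sizes are measured in this basis, however long its vectors are. For example, stable objects with central charges $u_1+u_2$ and $u_1+2u_2$ satisfy $\hom(A,B)\le2\kappa$. We prove the theorem by moving one side of the sector at a time. The number of steps is unbounded, so it is essential that no step changes the constant.

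\subsection*{Relations to existing work}
\subsubsection*{Ampleness}
The closest earlier work is \cite{NTT}. The idea of bounding the multiplicity of a curve at a stable point by a Hom space involving the transform of a line bundle appears there. It is combined with the mass--Hom bound to give a constant depending on the point, and the strictly semistable locus is then treated with the Nakai--Moishezon criterion. The proof in \cite{MY} goes through wall-crossing. The main theorems of these papers give no estimate as $v$ varies.

\subsubsection*{Theta divisors}
For vector bundles on curves, effective positivity has been studied through global generation and very ampleness \cite{PR,EP,Th}. Those arguments construct sections from cohomologically orthogonal bundles, and they use that $X$ has dimension one. We do not construct sections.

\subsubsection*{Methods}
Inductions along the Euclidean algorithm are familiar from moduli of bundles \cite{KS}, and from existence results for stable objects \cite{LLPZ}. The pencils in Section \ref{sec:K3} are of the kind used there. Lengths of matrix algebras were applied to trace invariants in \cite{DM}, and to non-archimedean joint spectral radii in \cite{Bre}. Lemmas \ref{lem:nullcone} and \ref{lem:layer} are variants of these applications.

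\subsection*{Open questions}
Suppose that $Z(v)$ is $n$ times a primitive element of $Z(K_\num(X))$. The examples in Theorem \ref{thm:sharp} have $n=1$, and we do not know whether the bound of Theorem \ref{thm:main} can be multiplied by $n$. For $\dim X\ge2$, we also do not know whether a fixed multiple of $|Z(v)|^2\ell_\sigma$ is represented by a globally generated line bundle for all $v$.

\subsection*{Outline of the paper}
Section \ref{sec:review} collects the background. Theorem \ref{thm:Clifford} is proved in Section \ref{sec:Clifford}, and the two parts of Theorem \ref{thm:explicit} in Sections \ref{sec:stable} and \ref{sec:semistable}. Sections \ref{sec:chamber} and \ref{sec:K3} contain the proofs of Corollary \ref{cor:chamber} and Theorem \ref{thm:sharp}.

\subsection*{Notation and conventions}
We work over $\C$, functors are derived, and $\hom=\dim\Hom$. Smooth curves are connected. A statement holds for \emph{almost all} points of a curve if it has finitely many exceptions. For an interval such as $[\alpha,\beta)$, we write $\PP[\alpha,\beta)$ for the category of objects whose Harder--Narasimhan (HN) factors have phases in that interval. The extreme phases of an object $E$ are $\phi^\pm(E)$, and its \emph{stable factors} are the Jordan--H\"older factors of its HN factors.

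\section{Review: stability conditions and moduli spaces}\label{sec:review}

Stability conditions are as in \cite[Section 2]{BM}. In particular they satisfy the support property on $K_\num(X)$, each $\PP(\phi)$ is an abelian category of finite length, and stable objects have only scalar endomorphisms. Both $\PP(\alpha,\alpha+1]$ and $\PP[\alpha,\alpha+1)$ are hearts of bounded t-structures \cite[Section 3]{Bri}. In either heart, $\phi^+$ does not increase on passing to a subobject, and $\phi^-$ does not decrease on passing to a quotient. The \emph{mass} of an object $E$ with HN factors $E_j$ is $m(E)=\sum|Z(E_j)|$.

\begin{Def}[{\cite[Definition 2.7]{HLR}}]\label{def:mH}
The stability condition $\sigma$ has a \emph{mass--Hom bound} if, for each $T\in\Db(X)$, there is a constant $K_T$ with $\hom(T,E)\le K_T\,m(E)$ for all $E$.
\end{Def}

This property depends only on the connected component of $\sigma$. It holds on the distinguished component of any $X$, and for geometric stability conditions on surfaces; see \cite[Theorem 7.5 and Proposition 7.6]{LLL} and \cite{Che}.

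\begin{Lem}\label{lem:K}
The stability condition $\sigma$ has a mass--Hom bound if and only if \eqref{eq:K} holds for some $K$.
\end{Lem}

\begin{proof}
One implication is clear. For the other, put $h(A,B)=\sum_j\hom(A,B[j])$ and fix $T$. If $B$ is semistable, Serre duality shows that $\Hom(T,B[j])$ vanishes unless
\[
\phi^-(T)\le\phi(B)+j\le\phi^+(T\otimes\omega_X[\dim X]).
\]
The number of such $j$ is bounded. Using HN filtrations, we see that $h(T,B)$ is at most a constant times $m(B)$, for all $B$. By Serre duality the same is true for $h(B,T)$.

Consider the kernels $\mathcal K\in\Db(X\times X)$ for which $h(A,\Phi_{\mathcal K}(B))$ is at most a constant times $m(A)m(B)$. They form a thick subcategory. It contains all exterior products by the previous paragraph, so it is all of $\Db(X\times X)$ \cite{BvdB}. Now take for $\mathcal K$ the structure sheaf of the diagonal.
\end{proof}

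Fix a phase $\phi$ of $Z(v)$, and let $\MMM_\sigma(v)$ be the stack of families of objects of class $v$ in $\PP(\phi)$. We use the following facts; see \cite[Theorem 2.35]{HLR}, \cite[Theorems 21.24 and 21.25]{BLM} and \cite[Section 2]{NTT}. For the last one, see \cite[Theorem A.8]{AHLH} and \cite[Theorem 1.12]{MY}.

\begin{Thm}\label{thm:moduli}
Assume that $\sigma$ has a mass--Hom bound.
\begin{enumerate}
\item The stack $\MMM_\sigma(v)$ is algebraic, of finite type, and has affine diagonal. It has a proper good moduli space $M_\sigma(v)$. The closed points of both correspond to polystable objects.
\item The stable points form an open subset of $M_\sigma(v)$, over which $\MMM_\sigma(v)$ is a $\mathbb G_m$-gerbe.
\item Formula \eqref{eq:ell} defines a nef class $\ell_\sigma$ on $M_\sigma(v)$, of positive degree on every curve.
\item A morphism from a smooth projective curve to $M_\sigma(v)$ is induced by a family, after passing to a finite cover.
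\end{enumerate}
\end{Thm}

Let $\Gamma\subset M_\sigma(v)$ be an integral curve, and let $f\colon C\to\Gamma$ be a finite morphism from a smooth projective curve. The scheme-theoretic fibre over a point $x\in\Gamma$ is a divisor, and
\begin{equation}\label{eq:mult}
\deg f^{-1}(x)=\deg f\cdot\mult_x\Gamma .
\end{equation}
So we have to bound $\deg f^{-1}(x)$ in terms of $\ell_\sigma.C$.

\section{A Clifford-type inequality}\label{sec:Clifford}

From here to the end of Section \ref{sec:semistable}, the assumptions of Theorem \ref{thm:explicit} are in force.

For a real linear form $s$ on $\C$, write $s(A)=s(Z(A))$. An inequality between linear forms holds \emph{on an interval} $J$ if it holds at $e^{i\pi\psi}$ for all $\psi\in J$. We study inequalities of the shape
\begin{equation}\label{eq:star}
\hom(A,B)\le t(A)\,s(B).
\end{equation}
In each variable, the left side is subadditive and the right side is additive in exact triangles. It is therefore enough to check \eqref{eq:star} on stable factors.

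The first lemma extends such an inequality from distant phases to nearby ones.

\begin{Lem}\label{lem:core}
Let $\alpha<\beta<\gamma<\alpha+1$. Let $s$ be a positive multiple of $\det(e^{i\pi\alpha},-)$, and let $t$ be positive on $[\alpha,\gamma)$. Assume that \eqref{eq:star} holds on $\PP[\alpha,\beta]\times\PP(\beta,\gamma)$.

Let $B\in\PP(\beta,\gamma)$ be stable. Suppose that $t(I)s(I)\ge1$ for $I=B$, and for all stable $I$ with $\beta<\phi(I)<\phi(B)$. Then \eqref{eq:star} holds for $B$ and all $A\in\PP[\alpha,\gamma)$.
\end{Lem}

\begin{proof}
We work in the abelian category $\PP[\alpha,\alpha+1)$. The form $s$ is non-negative there, and $\PP[\alpha,\gamma)$ is closed under subobjects. Since $s$ is positive on $[\beta,\gamma]$, an upper bound on $s$ bounds the mass of an object of $\PP(\beta,\gamma)$, and leaves finitely many possibilities for its central charge. In particular, we may argue by induction on $s(B)$.

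Let $\Sigma$ be the set of non-zero subobjects of $B$ that lie in $\PP(\beta,\gamma)$. Suppose that $I\in\Sigma$ is different from $B$. Then $s(B/I)>0$, because $\phi^-(B/I)>\alpha$. Moreover $\phi^+(I)<\phi(B)$, because $B$ is stable. So the induction hypothesis applies to the stable factors of $I$, and gives
\begin{equation}\label{eq:proper}
\hom(A,I)\le t(A)s(I)\le t(A)s(B)\qquad\text{for all }A\in\PP[\alpha,\gamma).
\end{equation}

By \eqref{eq:K}, the ratio $\hom(I,B)/t(I)$ takes finitely many values on $\Sigma$. Let $\lambda$ be the maximum of these values and of $s(B)$. We claim that
\begin{equation}\label{eq:lambda}
\hom(A,B)\le\lambda\,t(A)\qquad\text{for all }A\in\PP[\alpha,\gamma).
\end{equation}
Let $A'\subset A$ be the part of the HN filtration with phases greater than $\beta$; we use induction on $s(A')$. The claim holds for $A/A'$ by assumption, so it remains to treat $A'$. We may assume that there is a non-zero morphism $A'\to B$. Its image lies in $\Sigma$, so it satisfies \eqref{eq:lambda}. Its kernel has a smaller value of $s$ than $A'$, so it satisfies \eqref{eq:lambda} by induction. This proves the claim.

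It remains to exclude $\lambda>s(B)$. In that case there is $A\in\Sigma$ with $h:=\hom(A,B)=\lambda t(A)$. Let $I\in\Sigma$ be the image of the evaluation map $A^{\oplus h}\to B$. We have $\hom(A,I)=h>t(A)s(B)$, and so $I=B$ by \eqref{eq:proper}. This gives an exact sequence
\[
0\to A_1\to A^{\oplus h}\to B\to0
\]
with $A_1\in\PP[\alpha,\gamma)$. Apply $\Hom(-,B)$. Since $\End(B)=\C$ and $\lambda t(B)>s(B)t(B)\ge1$, we obtain
\[
\hom(A_1,B)\ge h^2-1=\lambda t(A_1)+\lambda t(B)-1>\lambda t(A_1).
\]
This contradicts \eqref{eq:lambda}.
\end{proof}

Letting $\beta$ approach the ray where $s$ vanishes, we can change $t$ by a multiple of $s$ at no cost in the constant.

\begin{Lem}\label{lem:move}
Let $\alpha_0<\beta_0\le\gamma_0<\alpha_0+1$. Let $s$ be a positive multiple of $\det(e^{i\pi\alpha_0},-)$, and let $t(e^{i\pi\alpha_0})>0$. Assume that \eqref{eq:star} holds on $\PP(\alpha_0,\beta_0)\times\PP(\alpha_0,\gamma_0)$.

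Let $t'\in t+\R s$, and let $B\in\PP(\alpha_0,\gamma_0)$ be stable. Suppose that $t'(I)s(I)\ge1$ for $I=B$, and for all stable $I$ with $\alpha_0<\phi(I)<\phi(B)$. Then
\[
\hom(A,B)\le t'(A)\,s(B)\qquad\text{for all }A\in\PP(\alpha_0,\phi(B)].
\]
\end{Lem}

\begin{proof}
The form $t'$ is positive at the phases $\alpha_0$ and $\phi(B)$. Hence it is positive on $[\alpha_0,\gamma]$ for some $\gamma\in(\phi(B),\gamma_0)$.

Fix $A\ne0$ and $\eta>0$. As $t$ and $t'$ agree at the phase $\alpha_0$, we can choose $\beta$ with $\alpha_0<\beta<\min\{\beta_0,\phi^-(A)\}$ such that $t\le(1+\eta)t'$ on $[\alpha_0,\beta]$. The form $s$ is positive on the compact interval $[\beta,\gamma]$. So for $\alpha\in(\alpha_0,\beta)$ close enough to $\alpha_0$, some positive multiple $s'$ of $\det(e^{i\pi\alpha},-)$ satisfies
\[
(1+\eta)s\le s'\le(1+2\eta)s\qquad\text{on }[\beta,\gamma].
\]
The pair $(t',s')$ satisfies the hypotheses of Lemma \ref{lem:core}. Thus $\hom(A,B)\le(1+2\eta)t'(A)s(B)$, and we let $\eta$ tend to zero.
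\end{proof}

\begin{Rem}\label{rem:mirror}
The derived dual turns $\sigma$ into a stability condition with slices $\PP(-\phi)^\vee$ and central charge $E\mapsto\overline{Z(E^\vee)}$. It satisfies our assumptions with the same $K$. Therefore both lemmas have \emph{mirror versions}, in which the order of the phases is reversed and the roles of $(A,t)$ and $(B,s)$ are exchanged.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:Clifford}]
We may multiply $Z$ by a power of $i$ and relabel the phases, so that $0\le\phi_1<\phi_2\le\frac12$. It suffices to consider stable $A,B$ with $\phi(A)\le\phi(B)$.

For $z=x+iy$ we have $\det(z,i-1)=x+y$ and $\det(1,z)=y$. Hence $m(A)\le\det(A,i-1)$ for $A\in\PP(0,\frac12)$, and $m(B)\le\sqrt2\det(1,B)$ for $B\in\PP[\frac12,\frac34]$. By \eqref{eq:K}, such pairs satisfy \eqref{eq:star} with $t=\kappa\det(-,i-1)$ and $s=\det(1,-)$. Moreover $ts\ge1$ at all lattice points of the open first quadrant. The mirror version of Lemma \ref{lem:core}, with $(\alpha,\beta,\gamma)=(\frac34,\frac12,0)$, now gives
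\begin{equation}\label{eq:base}
\hom(A,B)\le\kappa\det(A,i-1)\det(1,B)\qquad\text{for }A\in\PP(0,\tfrac12),\ B\in\PP(0,\tfrac34].
\end{equation}
Apply Lemma \ref{lem:move} to \eqref{eq:base}, with $t'=t-\kappa s=\kappa\det(-,i)$. This proves the theorem for $(u_1,u_2)=(1,i)$.

Next, assume the theorem for a basis $(u_1,u_2)$. Put $s=\det(u_1,-)$ and $t=\kappa\det(-,u_2)$, and let
\[
t'=t-\kappa s=\kappa\det(-,u_1+u_2).
\]
At a lattice point in the open sector spanned by $u_1$ and $u_1+u_2$, both $s$ and $t'/\kappa$ are positive integers. So Lemma \ref{lem:move} gives the theorem for $(u_1,u_1+u_2)$. Its mirror version gives the theorem for $(u_1+u_2,u_2)$. By the Euclidean algorithm, every positively oriented basis in the closed first quadrant is obtained from $(1,i)$ by a sequence of these two moves.
\end{proof}

We also need the case where the target lies on the boundary of the sector.

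\begin{Cor}\label{cor:end}
Let $w\in\Z[i]$ be primitive, of phase $\phi$. There is $u\in\Z[i]$ with $\det(u,w)=1$, of phase $\phi_u\in(\phi-1,\phi)$, with the following property. If $E\in\PP(\phi)$ is stable with $Z(E)=nw$, then
\[
\hom(G,E)\le\kappa n\det(G,w)+\frac1n\det(u,G)\qquad\text{for all }G\in\PP(\phi_u,\phi).
\]
\end{Cor}

\begin{proof}
We may assume that $0<\phi\le\frac12$. If $w=i$, take $u=1$. Otherwise, take $u$ such that $(u,w-u)$ is a positively oriented basis in the closed first quadrant. Put $s=\det(u,-)$ and $t=\kappa\det(-,w-u)$. By \eqref{eq:base} in the first case, and by Theorem \ref{thm:Clifford} in the second, Lemma \ref{lem:move} applies with $\alpha_0=\phi_u$ and some $\gamma_0>\phi$. Take
\[
t'=\kappa\det(-,w)+n^{-2}s\ \in\ t+\R s.
\]
Then $t'(E)s(E)=1$, and $t's\ge1$ at all lattice points of the open sector spanned by $u$ and $w$. Hence $\hom(G,E)\le n\,t'(G)$.
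\end{proof}

\section{Positivity at stable points}\label{sec:stable}

Fix $w$, $\phi$ and $u$ as in Corollary \ref{cor:end}, and let $\AA=\PP(\phi-1,\phi]$. Define integers
\[
\rk G=\det(G,w),\qquad\deg G=\det(u,G),
\]
so that $Z(G)=(\rk G)u+(\deg G)w$. The rank is non-negative on $\AA$. The objects of rank zero form the Serre subcategory $\PP(\phi)$, whose non-zero objects have positive degree. Stability in $\AA$ is slope stability for $\mu=\deg/\rk$.

Call $G\in\AA$ \emph{positive} if its HN slopes are positive and finite, that is, if $G\in\PP(\phi_u,\phi)$. For positive $G$ and stable $E\in\PP(\phi)$, Corollary \ref{cor:end} reads
\begin{equation}\label{eq:end}
\hom(G,E)\le\kappa\deg E\cdot\rk G+\frac{\deg G}{\deg E}.
\end{equation}

\begin{Lem}\label{lem:kernel}
Let $E\in\PP(\phi)$ be stable, and let $G\in\AA$ be semistable with $\deg E<\mu(G)<\infty$. Then every non-zero morphism $G\to E$ is surjective, and its kernel is positive.
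\end{Lem}

\begin{proof}
The object $E$ is simple in $\AA$, which gives surjectivity. The kernel $G'$ has finite slopes, being a subobject of $G$. Its last HN factor $G'/P$ has degree
\[
\deg(G/P)-\deg E\ \ge\ \mu(G)\rk(G/P)-\deg E\ >\ 0.\qedhere
\]
\end{proof}

Now let $\EE$ be a family of objects of class $v$ in $\PP(\phi)$ over a smooth projective curve $C$. Write $Z(v)=nw$, $\Phi=\Phi_\EE$ and $D=\rk\Phi(\OO_C)$. Then $\rk\Phi(L)=D$ for every line bundle $L$ on $C$, and \eqref{eq:ell} becomes
\begin{equation}\label{eq:degree}
|Z(v)|^2\,\ell_\sigma.C=nD.
\end{equation}
We say that $\EE$ is \emph{moving} if its general fibre is stable and the morphism $C\to M_\sigma(v)$ is not constant. In that case $D>0$, and any given object is isomorphic to only finitely many fibres $\EE_p$.

By \cite[Lemma 3.6]{BM}, there is $d_0$ such that $\Phi(L)\in\AA$ whenever $\deg L\ge d_0$. All line bundles below have degree at least $d_0$.

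\begin{Lem}\label{lem:Phi}
Assume that $\EE$ is moving.
\begin{enumerate}
\item Let $T\to\Phi(L)$ be a non-zero morphism in $\AA$. For almost all $p\in C$, its composition with the evaluation $\Phi(L)\to\EE_p$ is non-zero.
\item The HN slopes of $\Phi(L)$ are finite.
\item For some $L$, the object $\Phi(L)$ is positive.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Phi^l$ and $\Phi^r$ be the left and right adjoints of $\Phi$.

(a) We have $\Hom(\Phi^lT,k(p)[j])=\Hom(T,\EE_p[j])=0$ for $j<0$. So $\Phi^lT$ has no cohomology in positive degrees, and our morphism corresponds to a non-zero map of sheaves $\HH^0(\Phi^lT)\to L$. Such a map is surjective at almost all points.

(b) Otherwise $\Phi(L)$ has a stable subobject $T\in\PP(\phi)$. By (a), almost all fibres are then isomorphic to $T$, which is impossible.

(c) Suppose that the smallest HN slope of $\Phi(L)$ is non-positive for every $L$. These slopes have denominator at most $D$, so we can choose $L$ for which the smallest slope is maximal. Among such $L$, choose one for which the last HN factor $q\colon\Phi(L)\to Q$ has minimal rank.

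We claim that $q$ extends to $\Phi(L(p))$ for every $p\in C$. Let $Q'$ be the last HN factor of $\Phi(L(p))$, and let $I\subset Q'$ be the image of $\Phi(L)$. Since $Q'/I$ is a quotient of $\EE_p$, it has rank zero. Therefore
\[
\mu(Q)\le\mu(I)\le\mu(Q')\le\mu(Q).
\]
It follows that $I=Q'$, and that $\Phi(L)\to Q'$ factors through a surjection $Q\to Q'$. Its kernel has rank zero by the choice of $L$, so it vanishes. This proves the claim.

On the other hand, $\Hom(k(p),\Phi^rQ[j])=\Hom(\EE_p,Q[j])=0$ for $j\le0$ and all $p$. A complex on $C$ is the sum of its shifted cohomology sheaves. So $\Phi^rQ$ has no cohomology in negative degrees, and $\HH^0(\Phi^rQ)$ is locally free. Thus $q$ corresponds to a non-zero map of vector bundles $L\to\HH^0(\Phi^rQ)$. By the claim this map vanishes at every point, a contradiction.
\end{proof}

The next step lowers the degree, using general fibres of the family, while keeping the morphisms to a prescribed set of objects.

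\begin{Prop}\label{prop:G}
Assume that $\EE$ is moving. Let $\Delta$ be an effective divisor on $C$, let $N\subset\Phi(\OO_\Delta)$ be a subobject in $\PP(\phi)$, and let $E_1,\dots,E_l\in\PP(\phi)$ be stable. Then there is a positive object $G$ with
\[
\rk G=D,\qquad\deg G\le nD,\qquad\hom(G,E_j)\ge\hom(N,E_j)\quad\text{for all }j.
\]
\end{Prop}

\begin{proof}
Choose $L$ with $\Phi(L)$ positive, and consider the exact sequence
\[
0\to\Phi(L)\to\Phi(L(\Delta))\to\Phi(\OO_\Delta)\to0.
\]
The preimage of $N$ is an extension of $N$ by $\Phi(L)$, and its slopes are finite by Lemma \ref{lem:Phi}(b). So it is a positive subobject of $\Phi(L(\Delta))$ of rank $D$, and it satisfies the required inequalities for $\hom$. Among all subobjects with these properties, let $G$ have minimal degree.

Let $G_1\subset G$ be the first HN factor, and suppose that $\mu(G_1)>n$. By Lemma \ref{lem:Phi}(a), we can choose $p$ such that $G_1\to\EE_p$ is non-zero, and $\EE_p$ is stable and not isomorphic to any $E_j$. Let $G'$ be the kernel of $G\to\EE_p$. By Lemma \ref{lem:kernel}, it is an extension of $G/G_1$ by a positive object, so it is positive. The restriction $\Hom(G,E_j)\to\Hom(G',E_j)$ is injective, because $\Hom(\EE_p,E_j)=0$. As $\deg G'=\deg G-n$, this contradicts the choice of $G$. So all slopes of $G$ are at most $n$.
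\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(a)]
Let $E$ be the stable object representing $x$, and let $\Gamma$ be an integral curve through $x$. By Theorem \ref{thm:moduli}, there is a finite morphism $f\colon C\to\Gamma$ induced by a moving family $\EE$. Put $\Delta=f^{-1}(x)$. The fibre of $\MMM_\sigma(v)$ over $x$ is $B\mathbb G_m$, so the restriction of $\EE$ to $\Delta$ is constant. Hence $\Phi(\OO_\Delta)\cong E^{\oplus\deg\Delta}$.

Apply Proposition \ref{prop:G} with $N=\Phi(\OO_\Delta)$, and then \eqref{eq:end} and \eqref{eq:degree}:
\[
\deg\Delta\ \le\ \hom(G,E)\ \le\ \kappa nD+D\ \le\ (\kappa+1)\,|Z(v)|^2\,\ell_\sigma.C .
\]
The result follows from \eqref{eq:mult}.
\end{proof}

\section{Positivity at strictly semistable points}\label{sec:semistable}

At a strictly semistable point $x$, a family need not be constant along $f^{-1}(x)$. We only know that certain traces vanish there. In this section we deduce from this vanishing that some subobject of $\Phi(\OO_\Delta)$, for a suitable $\Delta$, has a large semisimple quotient. Proposition \ref{prop:G} then applies as before.

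We keep the notation of Section \ref{sec:stable}. Let $E$ be the polystable object representing $x$, let $E_1,\dots,E_l$ be its distinct stable factors, and put $n_j=\deg E_j$. Note that $\sum n_j\le n$.

\subsection*{Auxiliary results}

\begin{Lem}\label{lem:joint}
Every positive object $G$ satisfies
\[
\sum_j\hom(G,E_j)\le\deg G+(\kappa+1)\,n\rk G.
\]
\end{Lem}

\begin{proof}
We use induction on $\deg G$, and may assume that $G$ is semistable. Suppose that there is a non-zero morphism $G\to E_j$ with $n_j<\mu(G)$. Its kernel is positive by Lemma \ref{lem:kernel}. Passing to the kernel lowers the left side by at most $1$, and the right side by $n_j\ge1$. So we conclude by induction.

Otherwise $\deg G\le n_j\rk G$ whenever $\Hom(G,E_j)\ne0$. Then \eqref{eq:end} gives $\hom(G,E_j)\le(\kappa n_j+1)\rk G$ for every $j$, and we add these inequalities.
\end{proof}

\begin{Lem}\label{lem:lift}
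Let $\Gamma\subset M_\sigma(v)$ be an integral curve through $x$. There are a smooth projective curve $C$ and families $\EE^1,\dots,\EE^r$ of objects of $\PP(\phi)$ over $C$ such that:
\begin{enumerate}
\item their direct sum induces a finite morphism $f\colon C\to\Gamma$;
\item each $\EE^k$ is either moving, or constant with stable fibre;
\item all their fibres at points of $f^{-1}(x)$ are polystable.
\end{enumerate}
\end{Lem}

\begin{proof}
By the support property, there are finitely many decompositions $v=\sum v_k$ into classes of stable objects of phase $\phi$. Each gives a direct sum morphism $\prod M_\sigma(v_k)\to M_\sigma(v)$. The images of the products of the stable loci are constructible and cover $M_\sigma(v)$. Hence $\Gamma$ is dominated by a curve in some $\prod M_\sigma(v_k)$ that meets the product of the stable loci. Normalize this curve, and apply Theorem \ref{thm:moduli}(d) to its non-constant projections. This gives (a) and (b).

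For (c), first pass to a double cover ramified at all points of $f^{-1}(x)$. Let $p$ be such a point, with local parameter $z$, and let $\EE$ be one of the families. Put $F=\EE_p$. Because of the ramification, $\EE/z^2\EE=F\oplus zF$ is a constant family. If $F$ is not polystable, let $S\subset F$ be its socle in $\PP(\phi)$. Replace $\EE$ by the elementary modification
\[
\EE'=\ker\bigl(\EE\to k(p)\boxtimes(F/S)\bigr),
\]
as in \cite[Section 4.2]{AP}. Its fibre at $p$ is $\EE'/z\EE'=(S\oplus zF)/zS\cong S\oplus F/S$, which has smaller Loewy length than $F$. The other fibres are unchanged, and so is the morphism to the moduli space. After finitely many such steps, (c) holds.
\end{proof}

\subsection*{Traces}
Let $\BB\subset\PP(\phi)$ be the Serre subcategory generated by $E_1,\dots,E_l$. It has finite length and finite-dimensional Hom spaces. So it is equivalent to the category of finite-dimensional comodules over a pointed coalgebra \cite[Theorem 1.9.15]{EGNO}. Let $R$ be the dual algebra. We regard $\BB$ as a full subcategory of finite-dimensional $R$-modules, closed under subquotients, in which each $E_j$ has dimension one. Let $\rr\subset R$ be the annihilator of $\bigoplus E_j$. Then $R/\rr\cong\C^l$, and
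\begin{equation}\label{eq:top}
\dim N/\rr N=\sum_j\hom(N,E_j)\qquad\text{for }N\in\BB.
\end{equation}

Let $\Lambda$ be a finite-dimensional local commutative $\C$-algebra, and let $\FF$ be a family over $\Lambda$ with closed fibre in $\BB$. Then $\Phi_\FF$ is an exact functor from finite $\Lambda$-modules to $\BB$. The space $V(\FF)=\Phi_\FF(\Lambda)$ carries commuting actions of $R$ and $\Lambda$. By right exactness, $\Phi_\FF\cong V(\FF)\otimes_\Lambda-$. Consequently $V(\FF)$ is free over $\Lambda$, and its formation commutes with base change between such algebras. Each $a\in R$ therefore has a trace $\tr_\FF(a)\in\Lambda$, which is compatible with base change and depends only on the isomorphism class of $\FF$.

\begin{Lem}\label{lem:trace}
Assume that the closed fibre of $\FF$ is $E$, and that $\Spec\Lambda\to M_\sigma(v)$ factors through the reduced point $x$. Then $\tr_\FF(a)=0$ for all $a\in\rr$.
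\end{Lem}

\begin{proof}
The group $H=\Aut(E)$ is reductive. By \cite[Theorem 4.12]{AHR}, there is an affine $H$-scheme $\Spec A$ with an \'etale neighbourhood $\Spec A^H\to M_\sigma(v)$ of $x$, over which $\MMM_\sigma(v)$ becomes $[\Spec A/H]$. The object $E$ corresponds to a fixed point, with maximal ideal $\mathfrak n$.

As $\Spec A\to\MMM_\sigma(v)$ is smooth, $\FF$ is induced by a homomorphism $A/\mathfrak n^q\to\Lambda$ for some $q$. This homomorphism kills $\mathfrak n\cap A^H$, by our assumption on $\FF$ and by \'etaleness.

Let $\tau\in A/\mathfrak n^q$ be the trace of $a$ on the family over $A/\mathfrak n^q$. That family is isomorphic to all its translates under $H$, so $\tau$ is invariant. By reductivity, $\tau$ lifts to $A^H$. The lift lies in $\mathfrak n$, since $a$ annihilates $E$. Hence the image $\tr_\FF(a)$ of $\tau$ is zero.
\end{proof}

\subsection*{Linear algebra}
We use the main result of \cite{Len} in the following form. The empty word stands for the identity matrix.

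\begin{Thm}[{\cite[Theorem 1.1]{Len}}]\label{thm:length}
There is an absolute constant $a_0\in\Z_{>0}$ with the following property. If a finite set of complex $b\times b$ matrices generates the full matrix algebra, then the words of length at most $a_0b$ in these matrices span that algebra.
\end{Thm}

\begin{Lem}\label{lem:nullcone}
Let $A_1,\dots,A_g$ be complex $b\times b$ matrices. If all non-empty words of length at most $(a_0+1)b$ have trace zero, then the $A_j$ are strictly upper triangular in some basis.
\end{Lem}

\begin{proof}
Regard $\C^b$ as a module over the free algebra on $g$ variables. Let $W_1,\dots,W_r$ be the distinct composition factors on which some variable acts non-trivially, with dimensions $b_1\le\dots\le b_r$. We assume $r\ge1$ and derive a contradiction.

By Burnside's theorem and Theorem \ref{thm:length}, each word of length $a_0b_k+1$ acts on $W_k$ as a combination of shorter words. Hence the annihilator of $W_k$ is generated, as an ideal, in degrees at most $a_0b_k+1$. So for $k\ge2$ there is an element $f_k$, of degree at most $a_0b_k+1$, that kills $W_k$ but not $W_1$.

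Let $h_1$ be a variable that does not kill $W_1$. The words of length less than $b_1$, applied to any non-zero vector, span $W_1$. We can therefore choose such words $y_2,\dots,y_r$ successively, so that $h_k=f_ky_kh_{k-1}$ does not kill $W_1$. Finally, choose a word $y$ of length at most $a_0b_1$ such that $yh_r$ has non-zero trace on $W_1$.

The element $yh_r$ has no constant term, and it kills every composition factor not isomorphic to $W_1$. So its trace on $\C^b$ is non-zero. But its degree is at most
\[
1+a_0b_1+\sum_{k\ge2}(a_0b_k+b_1)\le(a_0+1)b.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:layer}
Let $V\ne0$ be a finite free $\C[[z]]$-module with a $\C[[z]]$-linear action of $R$, and let $e\ge1$. Assume that the trace of every element of $\rr$ is divisible by $z^e$. Then, for some $q$, there is an $R$-submodule $N\subset V/z^qV$ with
\[
\dim N/\rr N\ge\frac e{a_0+1}.
\]
\end{Lem}

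\begin{proof}
Let $b$ be the rank of $V$, and put $\nu=e/((a_0+1)b)$. Choose matrices $A_1,\dots,A_g$ in the image of $\rr$ that generate its $\C[[z]]$-span. Over the field of Puiseux series, put $B_j=z^{-\nu}A_j$. Every word of length at most $(a_0+1)b$ in the $B_j$ has trace of non-negative valuation.

By Lemma \ref{lem:nullcone}, the traces of the non-empty words of these lengths cut out the null cone for simultaneous conjugation of $g$ matrices. By a theorem of Hilbert, the ring of invariants is then integral over the subring that they generate; see \cite{DK}. So all invariants of $(B_1,\dots,B_g)$ have non-negative valuation. In particular, so do the eigenvalues of every word in the $B_j$.

We claim that the entries of all these words have valuation bounded below. Put the $B_j$ in block upper triangular form, with irreducible diagonal blocks. On a diagonal block, all words have trace of non-negative valuation, and finitely many words form a basis of the matrix algebra. Pairing with this basis proves the claim for the diagonal blocks. An arbitrary block of a word is a sum of products, each made of at most $b$ diagonal blocks of words and at most $b-1$ off-diagonal blocks of the $B_j$. The claim follows from the ultrametric inequality.

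Thus there is a constant $e_0$ such that $\rr^j$ kills $V/z^qV$ once $j\nu\ge q+e_0$. This module has dimension $bq$. So one of its submodules $N=\rr^j(V/z^qV)$, with $j\ge0$, satisfies
\[
\dim N/\rr N\ge\frac{bq}{(q+e_0)/\nu+1}.
\]
The right side tends to $b\nu=e/(a_0+1)$ as $q\to\infty$. Since the left side is an integer, the lemma holds for large $q$.
\end{proof}

\subsection*{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(b)]
Let $\Gamma$ be an integral curve through $x$, and choose $f\colon C\to\Gamma$ and the families $\EE^k$ as in Lemma \ref{lem:lift}. From now on $k$ runs over the moving families only; there is at least one. Put $\Phi_k=\Phi_{\EE^k}$ and $D_k=\rk\Phi_k(\OO_C)$. The constant families contribute nothing to \eqref{eq:degree}, so
\[
|Z(v)|^2\,\ell_\sigma.C=n\sum_kD_k.
\]

Write $f^{-1}(x)=\sum e_p\,p$. For each point $p$ of this divisor, choose a local parameter $z$ and consider the finite free $\C[[z]]$-module
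\[
V_p=\varprojlim_q\ \bigoplus_k\Phi_k(\OO_{C,p}/z^q).
\]
Apply Lemma \ref{lem:trace} to the sum of all the families, restricted to $\OO_{C,p}/z^{e_p}$. As $\rr$ acts by zero on the constant summands, the traces of $\rr$ on $V_p$ are divisible by $z^{e_p}$. Let $N_p\subset V_p/z^{q_p}V_p$ be the submodule given by Lemma \ref{lem:layer}. By its construction $N_p=\rr^j(V_p/z^{q_p}V_p)$ for some $j$, so it is a direct sum of submodules $N_p^k\subset\Phi_k(\OO_{C,p}/z^{q_p})$.

Put $\Delta=\sum q_p\,p$ and $N^k=\bigoplus_pN^k_p\subset\Phi_k(\OO_\Delta)$. Then \eqref{eq:top} gives
\[
\frac{\deg f^{-1}(x)}{a_0+1}\le\sum_k\sum_j\hom(N^k,E_j).
\]
The fibres of $\EE^k$ have degree at most $n$. By Proposition \ref{prop:G} and Lemma \ref{lem:joint},
\[
\sum_j\hom(N^k,E_j)\le nD_k+(\kappa+1)nD_k .
\]
Summing over $k$, we find $\deg f^{-1}(x)\le(a_0+1)(\kappa+2)\,|Z(v)|^2\,\ell_\sigma.C$. We conclude by \eqref{eq:mult}.
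\end{proof}

\begin{Rem}\label{rem:Shitov}
Theorem \ref{thm:length} was applied only to matrices of size at most $b$, where $b$ is the length of $E$ in $\PP(\phi)$. If one uses Shitov's earlier bound \cite[Theorem 3]{Shi} instead, the same proof gives Theorem \ref{thm:explicit}(b) with $a_0$ replaced by $\lceil2\log_2b\rceil+4$.
\end{Rem}

\section{Positivity inside a chamber}\label{sec:chamber}

We now drop the assumption that $Z$ is rational, and approximate it by central charges with controlled denominators.

\begin{proof}[Proof of Corollary \ref{cor:chamber}]
Choose $\rho_0\le1$ so small that the ball of radius $\rho_0$ lies in a chart, and that masses change by a factor of at most $2$ on it \cite[Proposition 8.1]{Bri}. Then \eqref{eq:K} holds on this ball with constant $4K$. All implied constants below depend only on $\sigma$.

For each integer $d\ge1$, there is a central charge $Z'$ with values in $\frac1d\Z[i]$ and $\|Z'-Z\|=O(1/d)$. We may assume that $M_\sigma(v)$ is non-empty. The support property then gives $Z'(v)/Z(v)=1+O(1/d)$. For large $d$, the central charge
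\[
Z''=2Z-\frac{Z(v)}{Z'(v)}\,Z'
\]
therefore satisfies $\|Z''-Z\|=O(1/d)$ and $Z''(v)=Z(v)$. Choose $d=O(1/\rho)$ such that $Z'$ and $Z''$ define stability conditions $\sigma'$ and $\sigma''$ in the ball of radius $\rho$. They have the same moduli space for $v$ as $\sigma$, and \eqref{eq:ell} shows that
\[
\ell_\sigma=\tfrac12(\ell_{\sigma'}+\ell_{\sigma''}).
\]
Since $\ell_{\sigma''}$ is nef, we have $\varepsilon(\ell_\sigma;x)\ge\frac12\varepsilon(\ell_{\sigma'};x)$. Theorem \ref{thm:explicit}, applied to $dZ'$, bounds the right side from below by a positive constant times $d^{-2}|Z(v)|^{-2}$.
\end{proof}

\section{K3 surfaces: optimality of the bound}\label{sec:K3}

Let $X$ be a projective K3 surface, and identify $K_\num(X)$ with the algebraic Mukai lattice. We need two facts about $\sigma\in\Stab^\dagger(X)$, recalled in \cite[Theorems 6.1 and 6.8]{BM}. First, $Z$ is the Mukai pairing with a vector whose real and imaginary parts span a positive definite plane $P$. Second, every primitive class of square at least $-2$ is represented by a semistable object, for each phase of its central charge.

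\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $(e_1,e_2)$ be a positively oriented basis of $Z(K_\num(X))$. For $k\gg0$, put
\[
z_1=e_1+ke_2,\qquad z_2=e_1+(k+1)e_2.
\]
This is again a basis, and $\det(z_1,z_2)=\delta$. As $Z$ is rational, its kernel is a full lattice in $P^\perp$. So we can choose classes $v_j$ with $Z(v_j)=z_j$ whose distance from $P$ is bounded independently of $k$. Then $v_1^2$, $v_2^2$ and $(v_1,v_2)$ all grow like a positive multiple of $k^2$.

The classes $v_j$ are primitive. Hence there are semistable objects $S$ and $Q$ of classes $v_1$ and $v_2$, with phases $\phi_1<\phi_2<\phi_1+1$. They are stable, because $z_1$ and $z_2$ are primitive. By stability and Serre duality, $\Ext^j(Q,S)=0$ for $j\ne1,2$. Therefore $\dim\Ext^1(Q,S)\ge(v_1,v_2)\ge2$.

Every non-split extension $S\to F\to Q$ is stable. Indeed, $F$ lies in $\PP[\phi_1,\phi_2]$, so the central charges of its stable factors are non-negative integral combinations of $z_1$ and $z_2$, with sum $z_1+z_2$. If $F$ were not stable, its first HN factor $F'$ would be stable with central charge $z_2$. Since $\Hom(F',S)=0$, the composition $F'\to Q$ would be non-zero, hence an isomorphism. This would split the extension.

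A pencil in $\Ext^1(Q,S)$ thus defines a family
\[
\OO_{\P^1}\boxtimes S\to\EE\to\OO_{\P^1}(-1)\boxtimes Q
\]
of stable objects of class $v=v_1+v_2$. We have $\Phi_\EE(\OO_{\P^1})\cong S$, and so
\[
\ell_\sigma.\P^1=\frac{\det(z_1,z_1+z_2)}{|Z(v)|^2}=\frac{\delta}{|Z(v)|^2}.
\]
The image of $\P^1$ in $M_\sigma(v)$ is a curve of at most this degree. Any of its points has the required property, and $|Z(v)|$ tends to infinity with $k$.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[AP]{AP} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006).

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem[AHLH]{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

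\bibitem[BLM+]{BLM} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021).

\bibitem[BM]{BM} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014); arXiv:1203.4613.

\bibitem[BvdB]{BvdB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem[Bre]{Bre} E.~Breuillard, \emph{On the joint spectral radius}, in: Analysis at Large, Springer, 2022.

\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem[Che]{Che} Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem[DK]{DK} H.~Derksen and G.~Kemper, \emph{Computational Invariant Theory}, Springer, 2002.

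\bibitem[DM]{DM} H.~Derksen and V.~Makam, \emph{Algorithms for orbit closure separation for invariants and semi-invariants of matrices}, Algebra Number Theory \textbf{14} (2020).

\bibitem[EP]{EP} E.~Esteves and M.~Popa, \emph{Effective very ampleness for generalized theta divisors}, Duke Math. J. \textbf{123} (2004).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[HLR]{HLR} D.~Halpern-Leistner and A.-A.~Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710v2.

\bibitem[KS]{KS} A.~King and A.~Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. \textbf{10} (1999).

\bibitem[Len]{Len} \emph{A linear upper bound in Paz's length conjecture}, preprint, arXiv:2612.41381.

\bibitem[LLPZ]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi and X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, preprint, 2024.

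\bibitem[LLL+]{LLL} C.~Li, Zhiyu Liu, Ziqi Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[MY]{MY} Y.~Mizuno and T.~Yoshida, \emph{Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.

\bibitem[NTT]{NTT} H.~Nuer, T.~Tajakka and S.~Tirabassi, \emph{Projectivity of Bridgeland moduli spaces on twisted varieties}, arXiv:2612.35369.

\bibitem[PR]{PR} M.~Popa and M.~Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003).

\bibitem[Shi]{Shi} Y.~Shitov, \emph{An improved bound for the lengths of matrix algebras}, Algebra Number Theory \textbf{13} (2019); arXiv:1807.09310.

\bibitem[Th]{Th} \emph{Linear bounds for generalized theta functions}, preprint, arXiv:2612.46892.

\end{thebibliography}

\end{document}
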